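# The SUSY-Breaking Scale from a Neutralino Decay Sum Rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the supersymmetry (SUSY) breaking scale $\sqrt F$ can be extracted from the decays of a neutralino next-to-lightest supersymmetric particle (NLSP) with no assumption on its composition. The tool is a sum rule for the photon, $Z$ and Higgs partial widths. It is exact at tree level for a standard-model-like Higgs boson and arbitrary complex gaugino and higgsino masses. For a 200 GeV NLSP and $\tan\beta\ge5$, the remaining mixing uncertainty on $\sqrt F$ is at most $\pm0.22\%$, and one angular asymmetry removes it. With $10^4$ ideally reconstructed decays and a 4% lifetime measurement, the statistical error is 1.1–1.2% at three sample points and below 2% for every composition.

---

In gauge-mediated SUSY breaking (GMSB) [1], the NLSP decays to a practically massless gravitino $\tilde G$ at a rate set by $\sqrt F$. If the NLSP is the lightest neutralino $\tilde N_1$, of mass $m$ and lifetime $\tau$, then

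$$
\frac1\tau={\cal B}\,\frac{m^5}{16\pi F^2},\tag{1}
$$

where ${\cal B}$ depends on the neutralino mixing. Ambrosanio and Blair [2,3] simulated measurements at a 500 GeV linear collider (LC). They obtained $\tau$ to 10% or better for decay lengths between tens of microns and tens of metres, and to about 4% between 500 µm and 15 cm. Taking ${\cal B}$ from a scan of minimal GMSB models, in which $\tilde N_1$ is mostly a bino, they arrived at a precision of about 5% on $\sqrt F$.

The lifetime measurement has since been restudied in full simulation for the ILC [4]. For the LHC, Kawagoe et al. [5] estimated an error of about 1% on $\sqrt F$, explicitly ignoring the errors on $m$ and on the photino content. A better lifetime does not fix ${\cal B}$, however, and outside minimal GMSB this factor varies widely. In one example below, using the bino value overestimates $\sqrt F$ by 44%.

Ref. [2] suggested that branching ratios (BR's) could help. Their dependence on the composition was studied in Refs. [6,7], and the $Z$ polarisation was proposed as a way to tell higgsinos from gauginos in Refs. [8,9]. The mixing matrix can also be reconstructed if charginos and heavier neutralinos are produced [10]. To our knowledge, no composition-independent formula for $F$ in terms of NLSP decays has been given. Here we derive one and work out its precision analytically.

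We work in the minimal supersymmetric standard model (MSSM), at tree level and in the narrow-width approximation. The parameters $M_1$, $M_2$, $\mu$ are arbitrary complex numbers. For now we take $m>m_h$ and the Higgs alignment limit $\alpha=\beta-\pi/2$; both conditions are relaxed later. Let $r=m_Z/m$ and $\phi_{Z,h}=(1-m_{Z,h}^2/m^2)^4$. Let $\Gamma_X={\rm BR}_X/\tau$ be the partial widths into $\tilde G$ plus a photon, a transverse $Z$, a longitudinal $Z$ or $h$, and define

$$
(g_\gamma,\;g_T,\;g_L,\;g_h)=\frac{16\pi}{m^5}\left(\Gamma_\gamma,\;\frac{\Gamma_T}{\phi_Z},\;\frac{2\Gamma_L}{\phi_Z},\;\frac{2\Gamma_h}{\phi_h}\right).\tag{2}
$$

Our main result is

$$
\boxed{\;\frac1{F^2}=g_\gamma+g_T+g_L+g_h+\frac{m_Z}{m}\,|\cos2\beta|\,\sqrt{g_T\,g_h}\;}\tag{3}
$$

in which $M_1$, $M_2$, $\mu$ and their phases do not appear.

To derive it, let $M$ be the neutralino mass matrix in the basis $(\tilde B,\tilde W^3,\tilde H_d,\tilde H_u)$. Let $v_j=N_{1j}^*$ be the unit vector describing $\tilde N_1$, so that $Mv=mv^*$. With $s_\beta=\sin\beta$, $c_W=\cos\theta_W$ and so on, we introduce

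$$
\begin{aligned}
a_\gamma&=c_Wv_1+s_Wv_2, & a_T&=-s_Wv_1+c_Wv_2,\\
a_L&=c_\beta v_3-s_\beta v_4, & a_A&=s_\beta v_3+c_\beta v_4,\\
a_h&=c_\beta v_3+s_\beta v_4, & a_H&=-s_\beta v_3+c_\beta v_4,
\end{aligned}\tag{4}
$$

and $\kappa_X=|a_X|^2$. The known two-body widths, Eqs. (7)–(11), (15) and (16) of Ref. [11], state that $g_X=\kappa_X/F^2$ for $X=\gamma,T,L,h$. Each line of Eq. (4) is a rotation, so

$$
\kappa_\gamma+\kappa_T+\kappa_L+\kappa_A=1,\qquad \kappa_L+\kappa_A=\kappa_h+\kappa_H\equiv{\cal H},\tag{5}
$$

where ${\cal H}$ is the higgsino fraction. The first relation would give $F$ if $\kappa_A$ were known. But $\kappa_A$ governs the decay to the heavy pseudoscalar, which is closed, so we must express it through the open channels.

The third and fourth rows of $Mv=mv^*$ contain no gaugino mass:

$$
m_Zc_\beta\,a_T-\mu v_4=mv_3^*,\qquad -m_Zs_\beta\,a_T-\mu v_3=mv_4^*.
$$

These rows are familiar from analytic solutions for the neutralino eigenvectors [12]. Combining them with coefficients $(c_\beta,-s_\beta)$, $(s_\beta,c_\beta)$ and $(c_\beta,s_\beta)$ gives

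$$
\mu\,a_H=m\,(r\,a_T-a_L^*),\tag{6}
$$

$$
\mu\,a_h=-m\,a_A^*,\tag{7}
$$

$$
\mu\,a_A=m\,(r\cos2\beta\;a_T-a_h^*).\tag{8}
$$

Eq. (7) implies $m^2\kappa_A=|\mu|^2\kappa_h$. Inserting its complex conjugate in Eq. (8) gives

$$
(|\mu|^2-m^2)\,a_h^*=-m^2r\cos2\beta\;a_T .
$$

We multiply by $a_h$ and take the modulus, obtaining

$$
|\kappa_A-\kappa_h|=r\,|\cos2\beta|\sqrt{\kappa_T\kappa_h}.\tag{9}
$$

The sign is fixed because $\tilde N_1$ is the lightest neutralino. The matrix $M$ maps the unit vector $(0,0,s_\beta,c_\beta)$ to $-\mu\,(0,0,c_\beta,s_\beta)$. Its smallest singular value therefore obeys $m\le|\mu|$, and so $\kappa_A\ge\kappa_h$. Eqs. (5) and (9) now give

$$
1=\kappa_\gamma+\kappa_T+\kappa_L+\kappa_h+r\,|\cos2\beta|\sqrt{\kappa_T\kappa_h},\tag{10}
$$

and division by $F^2$ proves Eq. (3).

The dependence on $\beta$ is weak. Suppose we know only that $\tan\beta\ge t_0\ge1$. Then $1-|\cos2\beta|\le2/(1+t_0^2)$. Since also $\sqrt{g_Tg_h}\le(g_T+g_h)/2$, the right-hand side of Eq. (3) varies by at most a factor $1+r/(1+t_0^2)$. For every composition, the four widths thus confine $\ln\sqrt F$ to an interval of half-width

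$$
\Delta_\beta\le\frac18\,\ln\!\left(1+\frac{r}{1+t_0^2}\right).\tag{11}
$$

For $m=200$ GeV this is 0.56%, 0.22% and 0.06% for $t_0=3$, 5 and 10. With no information on $\beta$ it is 2.6%. The bound decreases with $m$, and for $t_0=5$ it is below 0.35% whenever $m>m_h$.

One further observable eliminates $\beta$ altogether. Let $\kappa_I={\rm Re}(a_Ta_L)$ and $g_I=\kappa_I/F^2$. Eqs. (6) and (7) imply

$$
\kappa_A\kappa_H=\kappa_h\,(\kappa_L+r^2\kappa_T-2r\kappa_I).
$$

Eq. (5) gives $\kappa_H-\kappa_A=\kappa_L-\kappa_h$. The product and the difference of two non-negative numbers determine their sum, and $2{\cal H}=\kappa_L+\kappa_h+\kappa_A+\kappa_H$. Hence

$$
\frac1{F^2}=g_\gamma+g_T+\frac{g_L+g_h}{2}+\frac12\sqrt{(g_L-g_h)^2+4g_h\,(g_L+r^2g_T-2r\,g_I)}\;.\tag{12}
$$

For real parameters and a non-degenerate $\tilde N_1$, the vector $v$ is real or purely imaginary, so $g_I=\pm\sqrt{g_Tg_L}$. Moreover, $\kappa_A\ge\kappa_h$ implies $\kappa_H\ge\kappa_L$. Together with Eq. (6) and $|\mu|\ge m$, this gives $2g_I\le r\,g_T$. The minus sign is therefore forced whenever $4g_L>r^2g_T$, and in that case the four widths alone fix $F$ exactly.

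In general, $g_I$ can be read from the $Z$ decay distribution, as we now show. The goldstino couples derivatively to the supercurrent [13]. The relevant terms of this current are proportional to $\sigma^\nu\bar\sigma^\mu\psi\,D_\nu\varphi^*$ and $\sigma^\nu\bar\sigma^\rho\sigma^\mu\lambda^\dagger F_{\nu\rho}$. We use the metric $(+,-,-,-)$, with $\sigma^\mu=(1,\vec\sigma)$ and $\bar\sigma^\mu=(1,-\vec\sigma)$. For a neutralino at rest, with four-momentum $p$ and spin state $\chi$,

$$
\langle Z(k,\epsilon)|J^\mu|\tilde N\rangle\;\propto\;(\epsilon^*\!\cdot\sigma)\left[a_L\,m_Z\,\bar\sigma^\mu+\xi\,a_T^*\,(k\cdot\bar\sigma)\,\sigma^\mu\right]\chi,\tag{13}
$$

where $\xi$ is a pure number, independent of the model parameters.

We can fix $\xi$ in the supersymmetric limit $M_1=M_2=\mu=0$, $\tan\beta=1$. Eq. (6) holds for any mass eigenstate, and for the partners of the $Z$, which have $r=1$, it gives $a_L=a_T^*$. Current conservation requires the spatial components of Eq. (13) to vanish at $k=p$. They are proportional to $\xi-1$, so $\xi=1$.

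Now let the $Z$ move along the third axis. The goldstino has momentum $q=p-k$, and its spinor $u\propto\chi_\downarrow^\dagger$ satisfies $u\,(q\cdot\sigma)=0$. Contracting Eq. (13) with $u\,q_\mu$ gives

$$
2a_L\,m_Z\,(q\cdot\epsilon^*)\,u\chi+2a_T^*\,u\left[(k\cdot q)\,\epsilon^*\!\cdot\sigma-(q\cdot\epsilon^*)\,k\cdot\sigma\right]\chi .
$$

For a transverse $Z$, $q\cdot\epsilon=0$. For a longitudinal $Z$, $m_Z\,q\cdot\epsilon=k\cdot q$, and the square bracket is proportional to $q\cdot\sigma$ and drops out. The conjugate current gives the other goldstino helicity. In terms of the polarisation vector in the $Z$ rest frame, the two amplitudes are

$$
\begin{aligned}
{\cal M}_\downarrow&\propto\chi_\downarrow^\dagger\left(a_T^*\,\vec\sigma\cdot\vec\epsilon_\perp^{\,*}+a_L\,\sigma_3\epsilon_3^*\right)\chi,\\
{\cal M}_\uparrow&\propto\chi_\uparrow^\dagger\left(a_T\,\vec\sigma\cdot\vec\epsilon_\perp^{\,*}+a_L^*\,\sigma_3\epsilon_3^*\right)\chi .
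\end{aligned}\tag{14}
$$

Summed over spins, they reproduce the combination $2\kappa_T+\kappa_L$ of Ref. [11].

The decay $Z\to f\bar f$ replaces $\epsilon_a^*\epsilon_b$ by $\delta_{ab}-f_af_b+i\eta\,\varepsilon_{abc}f_c$. Here $\vec f$ is the fermion direction in the $Z$ frame, and $|\eta|$ is the parity asymmetry of the $Zf\bar f$ coupling. For neutralino polarisation $\vec P$, squaring and adding the amplitudes gives the distribution

$$
\begin{aligned}
W\propto\;&\kappa_T(1+f_3^2)+\kappa_L(1-f_3^2)\\
&+2\eta\left[\kappa_TP_3f_3+\kappa_I\,\vec P_\perp\!\cdot\vec f_\perp+{\rm Im}(a_Ta_L)\,(\vec P\times\vec f\,)_3\right].
\end{aligned}\tag{15}
$$

The first line is the known means of separating $\Gamma_T$ from $\Gamma_L$ [8]. To use the second, split $\vec f$ into vectors parallel and perpendicular to the $Z$ direction, and average over both decays. The last term averages to zero. The other two give $\langle\vec f_\parallel\rangle=C\kappa_T\vec P/3$ and $\langle\vec f_\perp\rangle=2C\kappa_I\vec P/3$, with a common constant $C\propto\eta$. Along any axis $\vec e$ with non-zero mean polarisation,

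$$
\frac{g_I}{g_T}=\frac{\langle\vec f_\perp\cdot\vec e\,\rangle}{2\,\langle\vec f_\parallel\cdot\vec e\,\rangle}.\tag{16}
$$

Neither $\vec P$ nor $\eta$ needs to be known, so every quantity on the right of Eq. (12) is a decay observable. This measurement needs a large charge-tagged sample. By Eq. (11) it matters only at low $\tan\beta$, and we do not use it in the estimates below.

We next relax the two conditions on the Higgs sector. If $\alpha=\beta-\pi/2+\delta$, the measured Higgs amplitude is $a_h\cos\delta+a_H\sin\delta$. Its modulus differs from $|a_h|$ by at most $|\delta|\sqrt{\cal H}$. Its squared modulus differs from $\kappa_h$ by at most $|\delta|{\cal H}$, because two rank-one projectors at angle $\delta$ differ by $|\sin\delta|$ in norm. The right-hand side of Eq. (10) then changes by at most

$$
|\delta|\left({\cal H}+r\sqrt{\kappa_T{\cal H}}\right)\le|\delta|\,(1+r/2).
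$$

To first order, the relative shift of $\sqrt F$ is below $0.35\,|\delta|$. In the MSSM $\delta={\cal O}(m_Z^2/m_A^2)$.

If the Higgs channel is closed or not measured, a lower limit $|\mu|\ge\mu_0>m$ can replace it. The triangle inequality applied to Eqs. (6) and (7) gives $(|\mu|-m)\sqrt{\cal H}\le m_Z\sqrt{\kappa_T}$. The total $Z$ width measures $g_Z=g_T+g_L/2$. By Eq. (5), $1-F^2(g_\gamma+g_Z)={\cal H}-\kappa_L/2$, which lies between 0 and ${\cal H}$. Therefore, for any $\alpha$ and $\beta$,

$$
g_\gamma+g_Z\;\le\;\frac1{F^2}\;\le\;g_\gamma+g_Z\left[1+\frac{m_Z^2}{(\mu_0-m)^2}\right].\tag{17}
$$

For bino-like rates and $\mu_0-m=400$ GeV, this confines $\sqrt F$ to $\pm0.15\%$. The method loses power as $m$ approaches $m_Z$, where $Z$ decays become rare and off-shell effects matter.

We turn to the statistical error of Eq. (3). Consider an idealised sample of $n$ independent two-body decays, fully reconstructed with uniform efficiency and no background. For these channels,

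$$
{\cal B}=\kappa_\gamma+\phi_Z(\kappa_T+\kappa_L/2)+\phi_h\kappa_h/2 .
$$

Assign to each $Z$ decay the weight $y=5f_3^2-1$. By Eq. (15), $y$ has mean 1 and variance $17/7$ for a transverse $Z$. It has mean 0 and variance $8/7$ for a longitudinal one. The quantities

$$
(\hat\kappa_\gamma,\hat\kappa_T,\hat\kappa_L,\hat\kappa_h)=\frac{\cal B}{n}\left(n_\gamma,\;\frac{\sum y}{\phi_Z},\;\frac{2\sum(1-y)}{\phi_Z},\;\frac{2n_h}{\phi_h}\right)
$$

therefore have means $\kappa_X$. Let $R$ be the right-hand side of Eq. (10) evaluated on them, with a negative $\hat\kappa_T$ set to zero under the root. Then $R/{\cal B}$ is computed from the data and estimates $1/{\cal B}$, with relative error $R-1$.

For $S=\hat\kappa_\gamma+w_T\hat\kappa_T+\hat\kappa_L+w_h\hat\kappa_h$, with any constants $w_T$ and $w_h$, these moments give exactly

$$
\begin{aligned}
n\,{\rm Var}\,S&={\cal B}\,{\cal C}-\langle S\rangle^2,\\
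{\cal C}&=\kappa_\gamma+\frac{\kappa_T}{\phi_Z}\Big[w_T^2+\tfrac{17}{7}(w_T-2)^2\Big]+\frac{\kappa_L}{\phi_Z}\Big[2+\tfrac47(w_T-2)^2\Big]+\frac{2w_h^2\kappa_h}{\phi_h}.
\end{aligned}\tag{18}
$$

Linear error propagation for $R$ corresponds to

$$
w_T=1+\tfrac r2|\cos2\beta|\sqrt{\kappa_h/\kappa_T},\qquad w_h=1+\tfrac r2|\cos2\beta|\sqrt{\kappa_T/\kappa_h}.
$$

It fails when $\kappa_T$ or $\kappa_h$ is very small, so we also give a bound valid for all $n$ and all compositions.

Let $\sigma_0^2$ be the variance (18) for $w_T=w_h=1$. The variances of $\hat\kappa_T$ and $\hat\kappa_h$ obey

$$
\sigma_T^2\le\frac{{\cal B}\,(24\kappa_T+4\kappa_L)}{7\phi_Zn},\qquad \sigma_h^2\le\frac{2{\cal B}\kappa_h}{\phi_hn}.
$$

Write the error of the root as $\sqrt{\kappa_T}\,(\sqrt{\hat\kappa_h}-\sqrt{\kappa_h})+\sqrt{\hat\kappa_h}\,(\sqrt{\hat\kappa_T}-\sqrt{\kappa_T})$. In the first term we use $(\sqrt{x'}-\sqrt x)^2\le(x'-x)^2/x$. In the second we use $(\sqrt{x'}-\sqrt x)^2\le|x'-x|$ and the Cauchy–Schwarz inequality. The triangle inequality for root-mean-square values then yields

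$$
\langle(R-1)^2\rangle^{1/2}\le\sigma_0+r\sqrt{\frac{2{\cal B}\kappa_T}{\phi_hn}}+r\sqrt{(\kappa_h+\sigma_h)\,\sigma_T}\;.\tag{19}
$$

Take $m=200$ GeV and $m_h=125$ GeV, so that $r=0.456$, $\phi_Z=0.394$ and $\phi_h=0.138$. Put $\lambda=2/\phi_h$. For $w_T=w_h=1$, each $\kappa_X$ enters $\lambda{\cal B}+{\cal C}$ with a coefficient of at most $\lambda+1$. From ${\cal BC}\le(\lambda{\cal B}+{\cal C})^2/(4\lambda)$ and $\langle S\rangle\le1$, we get

$$
n\sigma_0^2\le\frac{(\lambda-1)^2}{4\lambda}<3.15 .
$$

Eq. (10) also gives ${\cal B}\le1-0.606\,(\kappa_T+\kappa_L)-0.931\,\kappa_h$. It follows that

$$
{\cal B}\,(\kappa_T+\kappa_L)\le0.413\,(1-0.931\,\kappa_h)^2,\qquad {\cal B}\kappa_h\le\kappa_h\,(1-0.931\,\kappa_h)\le0.2686 .
$$

Inserting these in Eq. (19), we find for every composition

$$
\langle(R-1)^2\rangle^{1/2}\le\frac{2.9}{\sqrt n}+0.456\left(\frac{0.51}{\sqrt n}+\frac{3.8}{n}\right)^{1/2}.\tag{20}
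$$

To first order, the resulting relative error $\sigma_{\rm BR}$ on $\sqrt F$ is one quarter of that on $R$. It is at most 1.6% for $n=10^4$ and 0.7% for $n=10^5$. For comparison, Model #2 of Ref. [3] has this mass and yields $1.7\times10^4$ neutralinos in 200 fb$^{-1}$.

The mass enters through $m^5$, $\phi_{Z,h}$ and $r$. At 200 GeV, $d\ln\phi_{Z,h}/d\ln m\le5.13$, and the last term of Eq. (10) is at most 0.23. At fixed $\tau$ and BR's, this gives $d\ln\sqrt F/d\ln m\le(5+5.13+0.23)/4<2.6$. For independent relative errors $\sigma_\tau$ and $\sigma_m$, the relative error on $\sqrt F$ satisfies

$$
\sigma_{\sqrt F}^2\le(\sigma_\tau/4)^2+\sigma_{\rm BR}^2+(2.6\,\sigma_m)^2.\tag{21}
$$

Table 1 evaluates these formulae at three points with real parameters and a decoupled wino. There $\kappa_\gamma/\kappa_T=c_W^2/s_W^2$, and the higgsino rows give

$$
(a_L,\;a_h,\;a_A)=\frac{m_Z\,a_T}{\mu^2-m^2}\,\big(-m-\mu\sin2\beta,\;-m\cos2\beta,\;\mu\cos2\beta\big).
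$$

In each column, the five terms of Eq. (10) add up to one within rounding.

| | bino-like | mixed | higgsino-like | any composition |
|---|---|---|---|---|
| $\mu$, $M_1$ (GeV) | 700, 201 | 250, 221 | 210, 313 | |
| $\kappa_\gamma$ | 0.7658 | 0.5267 | 0.0618 | |
| $\kappa_T$ | 0.2287 | 0.1573 | 0.0185 | |
| $\kappa_L$ | 0.0011 | 0.1609 | 0.5329 | |
| $\kappa_h$ | 0.0004 | 0.0993 | 0.3509 | |
| last term of Eq. (10) | 0.0041 | 0.0559 | 0.0360 | |
| ${\cal B}$ | 0.856 | 0.627 | 0.198 | |
| bias in $\sqrt F$ if a pure bino is assumed | 0.1% | 8% | 44% | |
| $\sigma_{\rm BR}$ | ≤ 0.53% | 0.37% | 0.21% | ≤ 1.6% |
| $\sigma_{\sqrt F}$ for $\sigma_\tau=4\%$ | 1.2% | 1.1% | 1.1% | ≤ 1.9% |
| $\sigma_{\sqrt F}$ for $\sigma_\tau=10\%$ | 2.6% | 2.5% | 2.5% | ≤ 3.0% |

*Table 1. Errors for $m=200$ GeV, $n=10^4$ and an assumed $\sigma_m=0.1\%$. The three points have $\tan\beta=10$ and $s_W^2=0.23$. The entry $\sigma_{\rm BR}$ comes from Eq. (19) in the first column, from linear propagation with Eq. (18) in the next two, and from Eq. (20) in the last. If $\tan\beta$ is known only to exceed 5, an interval of at most $\pm0.22\%$ must be added.*

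These numbers have the following limitations.

- The lifetime errors are inputs. We took the values found in Ref. [2] for bino-like models, and we have not extended the accessible range of decay lengths.
- We have performed no detector simulation. A real analysis must correct for efficiencies and backgrounds, and include the three-body modes [3] when normalising the BR's.
- Loop corrections to the widths and the mass matrix are not included, as in the usual use of Eq. (1). A relative correction $\varepsilon$ to Eq. (10) shifts $\sqrt F$ by about $\varepsilon/4$.
- The sample points were chosen for comparison with Ref. [2] and have not been tested against LHC limits [14]. Eqs. (3) and (12) apply equally to heavier neutralinos.

We conclude that the factor ${\cal B}$ need not be taken from a model. For any MSSM neutralino NLSP above the Higgs threshold, with a standard-model-like $h$, four partial widths fix $\sqrt F$ at tree level to within $\pm0.35\%$ if $\tan\beta\ge5$. One more decay observable fixes it exactly for all $\tan\beta$. No other superpartner has to be observed. Under the conditions of Table 1, the 5% determination within minimal GMSB becomes a determination to 1–3% for arbitrary neutralino composition, with the lifetime as the leading error at all three sample points.
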